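\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sundquist's generalized alternating sign matrix numbers, isolated singularities, and colored partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sundquist's polynomials $A(n,p;q)$ specialize to the $q$-analogue of the alternating sign matrix (ASM) numbers at $p=2$ and to MacMahon's $q$-Catalan numbers at $n=2$. We prove that for all $n$ and $p$ they are Hilbert series of Jacobian algebras of weighted homogeneous polynomials with an isolated critical point. Hence $A(n,p;q)$ has nonnegative coefficients and is the size generating function of an order ideal of colored partitions, and $A(n,p;1)$ counts the critical points of a polynomial. For $p=2$ this establishes the existence of the singularity that Chapoton associates with the ASM numbers. The theorem holds for a four-parameter extension of MacMahon's box formula. The order ideal is defined algebraically, and a description of it by local inequalities remains open.
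\end{abstract}

\maketitle

\section{Background and terminology}

We write $[x]_q=(1-q^x)/(1-q)$ and $x!_q=[1]_q[2]_q\cdots[x]_q$, and we let $\mathbb N=\{0,1,2,\ldots\}$.

\begin{definition}
For positive integers $n$ and $p$, \emph{Sundquist's polynomial} is
\begin{equation}\label{eq:A}
A(n,p;q)=\prod_{k=0}^{n-1}\frac{(np+k)!_q\;k!_q}{(pk+k+p)!_q\;(pk+k)!_q}.
\end{equation}
\end{definition}

The value $A(n,2;1)$ is the number of $n\times n$ alternating sign matrices \cite{Zei,Kup}. It is also the number of totally symmetric self-complementary plane partitions (TSSCPPs) in a $2n\times2n\times2n$ box \cite{And}. The polynomial $A(n,2;q)$ counts descending plane partitions by the sum of their parts \cite{MRR}. In the other direction, $A(2,p;q)$ is MacMahon's $q$-Catalan number, which counts Dyck paths by major index.

Sundquist \cite{Sun} obtained \eqref{eq:A} as a quotient of two principally specialized Schur functions and proved that it is a polynomial. Di Francesco and Zinn-Justin \cite{DZ} met the numbers $A(n,p;1)$ again in a higher rank version of the Razumov--Stroganov sum rule, and asked what they count. Striker \cite[Section 5]{Str} asked for a class of weighted objects with generating function $A(n,p;q)$. Such a class can exist only if the coefficients are nonnegative, and to our knowledge even this was unknown in general. We prove nonnegativity, and we construct a class of objects from a graded algebra.

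Give the variables $z_1,\ldots,z_d$ positive integer weights $x_1,\ldots,x_d$. If $W$ is homogeneous of degree $L$ for these weights, its \emph{Jacobian algebra} is
\[
\operatorname{Jac}(W)=\mathbb C[z_1,\ldots,z_d]/(\partial_1W,\ldots,\partial_dW).
\]
Suppose the origin is the only critical point of $W$. Then the partial derivatives form a regular sequence, so $\operatorname{Jac}(W)$ has Hilbert series
\begin{equation}\label{eq:hilb}
\prod_{j=1}^d\frac{[L-x_j]_q}{[x_j]_q}
\end{equation}
(see \cite{Sta}). Its dimension is called the \emph{Milnor number} of $W$.

Chapoton \cite{Cha} noticed that the ASM formula has the shape of \eqref{eq:hilb} at $q=1$, with $L=3n$. He proposed that the TSSCPP lattice of \cite{Str} is derived equivalent to a category attached to an isolated singularity with these weights. The existence of such a singularity does not follow from \eqref{eq:hilb} being a polynomial, even one with nonnegative coefficients; see \cite{Cha} for an example. It is governed by a criterion of Kouchnirenko \cite{Kou}, which involves the additive semigroups generated by subsets of the weights.

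The use of such semigroup criteria to prove that a product formula has nonnegative coefficients is due to Gatzweiler, Levic\'an-Santib\'a\~nez, and Yoshida \cite{GLY}. Their general sufficient condition asks that the numerator degrees exceed roughly the square of the largest weight, whereas in \eqref{eq:A} the two are of the same order. The closest result to ours is that of Yang and Zhong \cite{YZ}. They verify the semigroup condition for every polynomial of the form $\qb Nk/\qb Nl$, and so prove a conjecture of Gatzweiler and Krattenthaler \cite{GK}. The polynomial $A(3,p;q)$ is a product of two such quotients. In general, however, the Gaussian coefficients in formula \eqref{eq:B} below cannot be paired off into polynomial quotients; this already fails for $A(5,2;q)$. Our main work is to prove the semigroup condition for all of them together.

Section~\ref{sec:intro} defines the weights and states the main theorems. Section~\ref{sec:weights} records the properties of the weights. Sections~\ref{sec:ray} and~\ref{sec:pair} prove the semigroup inequality, and Section~\ref{sec:pot} deduces the other theorems from it. Section~\ref{sec:ext} treats a companion family that contains the standard Young tableaux of rectangular shape.

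\section{Introduction to the potential}\label{sec:intro}

It costs nothing to work with a larger family. Until the end of Section~\ref{sec:pot} we fix integers
\[
h\ge2,\qquad n\ge1,\qquad r\ge0,\qquad K\ge n+r,
\]
and we put
\[
L=hK,\qquad Y=\{hr,\,h(r+1),\,\ldots,\,h(r+n-1)\}.
\]
Note that $L\ge hn\ge2n$. Define
\begin{equation}\label{eq:B}
B(q)=\prod_{i=0}^{n-1}\qb{L-1}{h(r+i)}\bigg/\qb{L-1}{i}.
\end{equation}
With $h=1$, this expression would be MacMahon's formula for plane partitions in an $n\times r\times(K-n-r)$ box. For $h=p+1$, $r=0$, and $K=n$ it equals $A(n,p;q)$. Indeed, as $i$ runs from $0$ to $n-1$, the numbers $L-1-i$ run over the $np+k$, and the numbers $L-1-hi$ run over the $pk+k+p$.

\begin{definition}\label{def:W}
For integers $0\le x\le L/2$ let
\[
t(x)=\#\{y\in Y:\ y<x\text{ or }y\ge L-x\},\qquad v(x)=\min(n,x)-t(x).
\]
We show in Proposition~\ref{prop:weights} that $v(x)\ge0$. Take $v(x)$ variables of weight $x$ for each $0<x<L/2$, and list them as $z_1,\ldots,z_d$, with weights $x_1\le\cdots\le x_d$. The \emph{potential} $W$ is the linear combination of all monomials of degree $L$ in these variables, with complex coefficients that are algebraically independent over $\mathbb Q$.
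\end{definition}

For Sundquist's polynomial the definition reads
\begin{equation}\label{eq:sundwt}
L=n(p+1),\qquad v(x)=\min(n,x)-\Bigl\lceil\frac x{p+1}\Bigr\rceil-\Bigl\lfloor\frac x{p+1}\Bigr\rfloor .
\end{equation}
Table~\ref{tab} lists some cases.

\begin{table}[htbp]
\[
\begin{array}{cc|l|c|r}
n&p&\text{weights}&L&A(n,p;1)\\\hline
2&p&2,3,\ldots,p&2p+2&\frac1{p+1}\binom{2p}p\\
3&2&2,3&9&7\\
4&2&2,3,4,5&12&42\\
5&2&2,3,4,5,5,6&15&429\\
3&3&2,3,3,4&12&90\\
3&4&2,3,3,4,4,5&15&1573\\
4&3&2,3,3,4,4,5,6,7&16&5577
\end{array}
\]
\caption{The weights for some of Sundquist's polynomials}\label{tab}
\end{table}

\begin{theorem}\label{thm:main}
The potential $W$ has no critical point other than the origin, and $\operatorname{Jac}(W)$ has Hilbert series $B(q)$. In particular, $B(q)$ is a polynomial with nonnegative integer coefficients.
\end{theorem}

We regard a monomial in $z_1,\ldots,z_d$ as a \emph{colored partition} $\pi$, in which a part of size $x$ is available in $v(x)$ colors. The degree of the monomial is the size $|\pi|$. Colored partitions form a poset under inclusion of multisets.

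\begin{definition}
Order monomials lexicographically, with $z_d>\cdots>z_1$. A colored partition is \emph{standard} if it is not the leading monomial of any element of the ideal $(\partial_1W,\ldots,\partial_dW)$. For the weights \eqref{eq:sundwt}, let $\mathcal O(n,p)$ be the set of standard colored partitions.
\end{definition}

\begin{theorem}\label{thm:sund}
Let $n$ and $p$ be positive integers. The set $\mathcal O(n,p)$ is a finite order ideal that does not depend on the choice of the coefficients of $W$, and
\[
A(n,p;q)=\sum_{\pi\in\mathcal O(n,p)}q^{|\pi|}.
\]
Moreover, $A(n,p;1)$ is the number of critical points of $W-\sum_j\lambda_jz_j$ for generic $\lambda\in\mathbb C^d$. In particular, for every $n$ there is an isolated weighted homogeneous singularity with Chapoton's weights, and its Milnor number is the number of $n\times n$ ASMs.
\end{theorem}

Both theorems rest on the following inequality.

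\begin{theorem}\label{thm:semi}
If $\Gamma\subseteq\mathbb N$ contains $0$ and is closed under addition, then
\[
\#\{j:\ L-x_j\in\Gamma\}\ \ge\ \#\{j:\ x_j\in\Gamma\}.
\]
\end{theorem}

\section{The weights---from Gaussian coefficients to semigroups}\label{sec:weights}

For $x\in\mathbb N$ put
\[
\tau(x)=\lceil x/h\rceil+\lfloor x/h\rfloor,\qquad f(x)=x-\tau(x).
\]
Since $h\ge2$, each difference $\tau(x+1)-\tau(x)$ is $0$ or $1$. Thus $\tau$ and $f$ are nonnegative and weakly increasing. Also $f(x)=x-1$ for $1\le x\le h-1$. Therefore
\begin{equation}\label{eq:f}
f(x)\ge\eta\qquad\text{whenever}\quad 0\le\eta\le h-2\ \text{ and }\ x\ge\eta+1 .
\end{equation}

For $0\le y<L$ and $0<x<L$ define
\[
\chi_y(x)=\mathbf 1_{x\ge L-y}-\mathbf 1_{x\le y},\qquad
m(x)=\sum_{y\in Y}\chi_y(x)-\sum_{i=0}^{n-1}\chi_i(x).
\]
Set $m(x)=0$ for $x\ge L$.

\begin{proposition}\label{prop:weights}
For $0<x\le L/2$ we have $m(x)=-v(x)$, $m(L-x)=v(x)$, and
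\begin{equation}\label{eq:v}
v(x)\ge0,\qquad t(x)\le\tau(x),\qquad v(x)\ge\min(n,x)-\tau(x).
\end{equation}
Furthermore, $B(q)=\prod_{j=1}^d[L-x_j]_q/[x_j]_q$.
\end{proposition}

\begin{proof}
The interval $[0,x)$ contains $\lceil x/h\rceil$ multiples of $h$, and the interval $[L-x,L)$ contains $\lfloor x/h\rfloor$. Hence $t(x)\le\tau(x)\le x$. Since also $t(x)\le n$, we obtain \eqref{eq:v}.

For $x\le L/2$ we have $\sum_{y\in Y}\chi_y(x)=t(x)-n$. Since $n\le L/2$, we also have $\sum_{i<n}\chi_i(x)=\min(n,x)-n$. Thus $m(x)=-v(x)$. The identity $\chi_y(L-x)=-\chi_y(x)$ gives $m(L-x)=v(x)$, and in particular $m(L/2)=0$ when $L$ is even.

Finally,
\[
\qb{L-1}y=\prod_{x=1}^y\frac{[L-x]_q}{[x]_q}=\prod_{x=1}^{L-1}[x]_q^{\chi_y(x)},
\]
so $B(q)=\prod_x[x]_q^{m(x)}$. This is the stated product.
\end{proof}

Theorem~\ref{thm:semi} is therefore the assertion that
\begin{equation}\label{eq:goal}
\sum_{x\in\Gamma,\ x>0}m(x)\ge0 .
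\end{equation}

\section{Rays---the sum over one residue class}\label{sec:ray}

Fix a positive integer $e$ and let $g=\gcd(e,h)$. Later $e$ will be the least positive element of $\Gamma$. For $s\ge e$, the \emph{ray} starting at $s$ is the set $s+e\mathbb N$. Its \emph{value} is
\[
T(s)=\sum_{j\ge0}m(s+je).
\]
Let $\bar s\in\{0,\ldots,g-1\}$ be the residue of $s$ modulo $g$. The \emph{bias} of the ray is
\[
\eps(s)=\begin{cases}0&\text{if }\bar s=0,\\ g-2\bar s&\text{otherwise.}\end{cases}
\]
Rays in opposite residue classes modulo $g$ have opposite biases. A nonzero bias has absolute value at most $g-2$, and so at most $h-2$. We will show that only a ray of negative bias can have negative value, and that a ray of the opposite bias makes up the loss.

For $0\le a\le e$ and $u\in\mathbb Z$ let
\[
\nu_a(u)=\#\{i:\ 0\le i<u,\ \ i\bmod e\ge e-a\}.
\]
This is weakly increasing in both $a$ and $u$. For $u\ge0$ it equals $a\lfloor u/e\rfloor+\max(0,(u\bmod e)-e+a)$. Consequently, \emph{any $u$ consecutive integers include at least $\nu_a(u)$ members of any union of $a$ residue classes modulo $e$.}

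\begin{lemma}\label{lem:ray}
\begin{enumerate}
\item[(a)] If $s\ge L/2$, then $T(s)=\sum_\rho v(\rho)\ge0$, summed over $0<\rho\le L-s$ with $\rho\equiv L-s\pmod e$.
\item[(b)] Let $s=c+e$ with $0\le c<L/2$. Put $b=(2c-L)\bmod e$ and $\eps=\eps(s)$. Then $0\le b+\eps\le e$ and
\begin{equation}\label{eq:star}
T(s)\ \ge\ \sum_{\substack{0<\rho\le c\\ \rho\equiv c-b\ (\mathrm{mod}\ e)}}v(\rho)\ +\ \nu_{b+\eps}\bigl(n-\tau(c)\bigr)-\nu_b(n-c).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Proposition~\ref{prop:weights}.

For (b), note that $L-c\equiv c-b\pmod e$. The elements $x$ of the ray with $L-c\le x<L$ therefore contribute the sum over $\rho=L-x$ in \eqref{eq:star}. The other elements below $L$ form the set
\[
X=\{x:\ c<x<L-c,\ \ x\equiv c\pmod e\}.
\]
Let $0\le y<L$. If $y<c$ or $y\ge L-c$, then $\chi_y$ vanishes on $X$. If $c\le y<L-c$, then
\[
\sum_{x\in X}\chi_y(x)=\Bigl\lfloor\frac{y-c+b}e\Bigr\rfloor-\Bigl\lfloor\frac{y-c}e\Bigr\rfloor .
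\]
Hence $y\mapsto\sum_{x\in X}\chi_y(x)$ is the indicator function of
\[
E=\{y:\ c\le y<L-c,\ \ (y-c)\bmod e\ge e-b\},
\]
and $\sum_{x\in X}m(x)=|Y\cap E|-|[0,n)\cap E|$. Clearly $|[0,n)\cap E|\le\nu_b(n-c)$.

It remains to bound $|Y\cap E|$. The congruence condition in $E$ says that $y$ is congruent modulo $e$ to one of $c-b,\ldots,c-1$. Since $g$ divides $e$ and $L$, we have $c\equiv\bar s$ and $c-b\equiv-\bar s\pmod g$. So these $b$ integers include exactly $(b+\eps)/g$ multiples of $g$. In particular $0\le b+\eps\le e$.

As $k$ runs over the residues modulo $e$, the residue of $hk$ takes each multiple of $g$ exactly $g$ times. Thus $y=hk$ satisfies the congruence condition for exactly $b+\eps$ residues $k$. The elements of $Y$ in $[c,L-c)$ are the numbers $hk$ for $n-t(c)$ consecutive values of $k$, and $n-t(c)\ge n-\tau(c)$. Therefore $|Y\cap E|\ge\nu_{b+\eps}(n-\tau(c))$.
\end{proof}

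Call a ray \emph{negative} if its value is negative. Such rays do occur. For $h=e=5$, $r=0$, and $n=K=7$ we have $T(9)=-4-2+0+2+3+0=-1$. Put
\[
J=\lfloor n/e\rfloor .
\]

\begin{lemma}\label{lem:neg}
Suppose $T(s)=-\ell<0$. Then $\eps(s)=-\eta$ with $1\le\eta\le g-2$, and
\[
n\ge e+2,\qquad s<n+\eta<2n,\qquad \ell\le\eta J .
\]
If moreover $s>n$, then $\ell<\eta$ and $\ell\le n-e-1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ray}(a) we have $s<L/2$, so \eqref{eq:star} applies with $c=s-e$. If $\eps(s)\ge0$, its right side is nonnegative, because $\tau(c)\le c$. So $\eps(s)=-\eta<0$. Then
\[
c\ge\bar s=(g+\eta)/2\ge\eta+1,
\]
and \eqref{eq:f} gives $n-\tau(c)=n-c+f(c)\ge n-c+\eta$.

Suppose $i$ is counted by $\nu_b(n-c)$ but not by $\nu_\eta(n-c)$. Then $i\bmod e$ lies in $[e-b,e-\eta)$, so $i+\eta$ is counted by $\nu_{b-\eta}(n-c+\eta)$. Thus \eqref{eq:star} yields
\begin{equation}\label{eq:loss}
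\ell\le\nu_\eta(n-c).
\end{equation}
In particular $n-c>e-\eta$. This says $s<n+\eta$, and with $c\ge\eta+1$ it gives $n\ge e+2$. Also $\eta<e<n$.

An integer $i$ counted in \eqref{eq:loss} lies in $[je-\eta,je)$ for some $j\ge1$. Since $je\le i+\eta<n$, we have $j\le J$. Hence $\ell\le\eta J$.

If $s>n$, then $n-c<e$, and \eqref{eq:loss} becomes $\ell\le n+\eta-s$. This is less than $\eta$. It is at most $n-e-1$ because $s\ge e+\eta+1$.
\end{proof}

\begin{lemma}\label{lem:pos}
Suppose $e<n$ and $\eps(s)=\eta>0$. If $s<L$, then $T(s)\ge\eta$. If $s\le L-n$, then $T(s)\ge\eta J$.
\end{lemma}

\begin{proof}
A positive integer $\rho\equiv L-s\pmod e$ is congruent to $-\bar s$ modulo $g$. So $\rho\ge g-\bar s=(g+\eta)/2\ge\eta+1$. By \eqref{eq:v} and \eqref{eq:f},
\begin{equation}\label{eq:each}
v(\rho)\ge\eta\qquad\text{if }\ 0<\rho\le n\ \text{ and }\ \rho\equiv L-s\pmod e .
\end{equation}

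First let $L/2\le s<L$. The sum in Lemma~\ref{lem:ray}(a) includes a term with $\rho\le e<n$. If $s\le L-n$, it includes at least $J$ terms with $\rho\le n$. Both claims follow from \eqref{eq:each}.

Now let $s<L/2$. Since $J\ge1$, it suffices to prove $T(s)\ge\eta J$. As $m\le0$ below $L/2$, extending the ray downward cannot increase its value. So we may assume that $s=c+e$ with $0<c<e$. Put $n'=n-\tau(c)$, so that $n'\ge n-c>n-e$. Shifting $i$ by $b$ shows that
\[
\nu_{b+\eta}(n')-\nu_b(n')=\#\{0\le i<n':\ e-b-\eta\le i\bmod e<e-b\}=\nu_\eta(n'+b).
\]
So the last two terms of \eqref{eq:star} together contribute at least $\nu_\eta(n'+b)$. If $b\ge c$, this is at least $\nu_\eta(n)\ge\eta J$. If $b<c$, it is at least $\nu_\eta(n-e)\ge\eta(J-1)$, and the term $\rho=c-b$ of \eqref{eq:star} contributes a further $\eta$ by \eqref{eq:each}.
\end{proof}

\section{Pairing the rays---the semigroup inequality}\label{sec:pair}

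We now bring in the closure of $\Gamma$ under addition, which supplies each negative ray with a partner.

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
We may assume $\Gamma\ne\{0\}$. Let $e$ be the least positive element of $\Gamma$. The positive elements of $\Gamma$ in a given residue class modulo $e$, if there are any, form a ray. We call these the rays of $\Gamma$. By \eqref{eq:goal} we must show that their values have a nonnegative sum. Suppose that at least one of them is negative. Then $n\ge e+2$ and $g\ge3$ by Lemma~\ref{lem:neg}.

Fix a residue $a$ modulo $g$ that contains a negative ray of $\Gamma$. Then $g/2<a<g$. Put $\eta=2a-g$, and let $s_a$ be the least starting point of a negative ray of $\Gamma$ with residue $a$. Every ray with residue $-a$ has bias $\eta$.

\smallskip
\emph{Case 1: $s_a\le n$.} Take any negative ray of $\Gamma$ with residue $a$, starting at $s$ and with value $-\ell$. As its partner choose the ray of $\Gamma$ containing $s+(g-2)s_a$, and let $s'$ be the starting point of that ray. The partner has residue $-a$. Different negative rays with residue $a$ get different partners, since they lie in different classes modulo $e$. We apply Lemmas~\ref{lem:neg} and~\ref{lem:pos}.
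\begin{itemize}
\item If $s\le n$, then $s'\le(g-1)n\le L-n$, so $T(s')\ge\eta J\ge\ell$.
\item If $s>n$, then $s<2n$ gives $s'<gn\le L$, so $T(s')\ge\eta>\ell$.
\end{itemize}

\emph{Case 2: $s_a>n$, and some element of $\Gamma$ below $L$ has residue $-a$.} All negative rays of $\Gamma$ with residue $a$ start in the interval $(n,n+\eta)$. Since $\eta<g$, there is only one of them. Its value $-\ell$ satisfies $\ell<\eta$. As its partner choose a ray of $\Gamma$ with residue $-a$ that starts below $L$. By Lemma~\ref{lem:pos}, the partner has value at least $\eta$.

\smallskip
Partners have positive bias, so they are not negative. Partners chosen for different $a$ have different residues. Hence the theorem is proved if every $a$ falls under Case 1 or Case 2. Otherwise some $a$ falls under the following case.

\smallskip
\emph{Case 3: $s_a>n$, and no element of $\Gamma$ below $L$ has residue $-a$.} Write $s=s_a$ and $T(s)=-\ell$. As in Case 2, this is the only negative ray of $\Gamma$ with residue $a$. We first show that it is the only negative ray of $\Gamma$ at all.

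Let $o$ be the order of $a$ in $\mathbb Z/g\mathbb Z$. The element $(o-1)s$ of $\Gamma$ has residue $-a$, so $(o-1)s\ge L\ge hn$. Since $s<2n$, we get $o>h/2$. But $o$ divides $g$, and $g$ divides $h$. So $o=g=h$.

Suppose another negative ray of $\Gamma$ starts at $s'$. Its residue is neither $0$ nor $a$, so $s'\equiv js\pmod h$ for some $2\le j\le h-1$. Write $h-1=\alpha j+\beta$ with $\alpha\ge1$ and $0\le\beta<j$. Then $\beta\le\alpha(j-2)+1$, which is equivalent to $\alpha+\beta\le h/2$. Both $s$ and $s'$ are less than $2n$. So $\alpha s'+\beta s$ is an element of $\Gamma$ with residue $-a$ that is less than $hn\le L$, a contradiction.

It now suffices to find one ray of $\Gamma$ with value at least $\ell$. For $1\le j\le h-1$ let $\sigma_j$ be the starting point of the ray of $\Gamma$ containing $js$. Then
\[
\sigma_1=s<2n\le L-h+1,\qquad \sigma_{j+1}\le\sigma_j+s,\qquad\sigma_{h-1}\ge L .
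\]
Here we used $h\ge3$ and $n\ge5$ for the first statement, and the hypothesis of Case 3 for the last. Choose $j$ with $\sigma_j\le L-h+1<\sigma_{j+1}$, and put $R=L-\sigma_j$. Since $s\le n+\eta-1\le n+h-3$,
\[
h-1\ \le\ R\ \le\ h-2+s\ \le\ n+2h-5\ \le\ hn/2\ \le\ L/2 .
\]
So Lemma~\ref{lem:ray}(a) applies to $\sigma_j$. It gives $T(\sigma_j)\ge v(\rho)$, where $\rho$ is the integer in $[h-1,\,h-2+e]$ that is congruent to $R$ modulo $e$.

If $\rho\le n$, then $v(\rho)\ge f(\rho)\ge h-2\ge\eta>\ell$. If $\rho>n$, we use the fact that $h=g$ divides $e$ to get
\[
v(\rho)\ \ge\ n-\tau(e+h-2)\ =\ n-\frac{2e}h-1\ \ge\ n-e-1\ \ge\ \ell ,
\]
where the last step is Lemma~\ref{lem:neg}. This completes the proof.
\end{proof}

\section{The potential---critical points and colored partitions}\label{sec:pot}

The next proposition is one direction of Kouchnirenko's criterion \cite{Kou}; see also \cite[Theorem 2.2]{HK}. We include its short proof. For $I\subseteq\{1,\ldots,d\}$ let $\Gamma_I=\sum_{i\in I}\mathbb Nx_i$.

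\begin{proposition}[Kouchnirenko]\label{prop:kou}
Let $x_1,\ldots,x_d<L$ be positive weights, and let $\mathcal W$ be the space of polynomials that are homogeneous of degree $L$. Suppose that for every nonempty $I$ at least $|I|$ indices $j$ satisfy $L-x_j\in\Gamma_I$. Then the elements of $\mathcal W$ with a nonzero critical point lie in a proper subvariety defined over $\mathbb Q$.
\end{proposition}

\begin{proof}
Let $U_I$ be the torus of points whose nonzero coordinates are exactly those indexed by $I$. Let $\mathcal W_I$ be the set of $F\in\mathcal W$ with a critical point in $U_I$. This is a constructible set defined over $\mathbb Q$, so it suffices to show that it is not dense.

Suppose $L\in\Gamma_I$, and choose a monomial $M$ of degree $L$ in the variables indexed by $I$. By Euler's identity, an element of $\mathcal W$ vanishes at its critical points. So if $F-\lambda M\in\mathcal W_I$, then $\lambda$ is a critical value of the regular function $F/M$ on $U_I$. There are finitely many such values. Thus $\mathcal W_I$ meets every line parallel to $M$ in a finite set, and it is not dense.

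Suppose $L\notin\Gamma_I$. Then every $j$ with $L-x_j\in\Gamma_I$ lies outside $I$. For each such $j$, the space $\mathcal W$ contains a monomial $z_jM_j$ in which $M_j$ involves only variables indexed by $I$. These monomials show that at each $z\in U_I$ the corresponding linear conditions $\partial_jF(z)=0$ on $F$ are independent. So the variety of pairs $(z,F)\in U_I\times\mathcal W$ with $z$ critical for $F$ has dimension at most $|I|+\dim\mathcal W-|I|$. Its nonempty fibers over $\mathcal W$ have positive dimension, by homogeneity. Hence $\dim\mathcal W_I<\dim\mathcal W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:semi}, applied to $\Gamma_I$, gives
\[
\#\{j:\ L-x_j\in\Gamma_I\}\ \ge\ \#\{j:\ x_j\in\Gamma_I\}\ \ge\ |I| .
\]
The coefficients of $W$ are algebraically independent, so $W$ has no nonzero critical point by Proposition~\ref{prop:kou}. The Hilbert series of $\operatorname{Jac}(W)$ is therefore \eqref{eq:hilb}, which equals $B(q)$ by Proposition~\ref{prop:weights}.
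\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sund}]
Take $h=p+1$, $r=0$, and $K=n$, so that $B(q)=A(n,p;q)$. The monomials outside the initial ideal of $(\partial_1W,\ldots,\partial_dW)$ are closed under division, and they form a homogeneous basis of $\operatorname{Jac}(W)$. So $\mathcal O(n,p)$ is a finite order ideal with generating function $A(n,p;q)$. Any two choices of coefficients for $W$ are related by a field automorphism of $\mathbb C$, and such an automorphism does not change leading monomials.

The derivatives $\partial_jW$ form a homogeneous regular sequence of length $d$. Hence the gradient of $W$ is a finite flat map $\mathbb C^d\to\mathbb C^d$ of degree $\dim\operatorname{Jac}(W)=A(n,p;1)$. In characteristic zero its fiber over a generic $\lambda$ has exactly this many points. That fiber is the critical set of $W-\sum_j\lambda_jz_j$. The last assertion is the case $p=2$.
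\end{proof}

For example, let $n=3$ and $p=2$. After the variables are rescaled, $W=z_1^3z_2+z_2^3$, which is the singularity $E_7$. The initial ideal is $(z_2^2,\,z_1^2z_2,\,z_1^5)$, so
\[
\mathcal O(3,2)=\{\emptyset,\ (2),\ (3),\ (2,2),\ (3,2),\ (2,2,2),\ (2,2,2,2)\}.
\]
These seven partitions give $A(3,2;q)=1+q^2+q^3+q^4+q^5+q^6+q^8$.

\section{Extensions to a Fuss family}\label{sec:ext}

Sundquist's numbers can also be obtained, by reciprocity, from a family that contains several classical sequences. For positive integers $h$, $n$, and $m$, let
\[
G_h(n,m;q)=\prod_{k=0}^{n-1}\prod_{j=1}^{hm}\frac{[hk+j]_q}{[k+j]_q}
=\prod_{k=1}^{n-1}\prod_{x=k+1}^{hk}\frac{[hm+x]_q}{[x]_q}.
\]
For $n=2$ this is a $q$-Fuss--Catalan number. For $m=1$ it is the $q$-hook formula for standard Young tableaux of rectangular shape $n\times h$. For $h=2$ and $q=1$ it is Proctor's formula \cite{Pro} for plane partitions of staircase shape with entries at most $m$.

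The second product shows that $G_h(n,m;1)$ is a polynomial in $m$. Comparing it with \eqref{eq:B} gives
\[
G_{p+1}(n,-n;1)=(-1)^{p\binom n2}A(n,p;1).
\]
Thus the ASM numbers and the three-dimensional Catalan numbers are the values at $m=-n$ and $m=1$ of the same polynomial. Positivity holds on this side as well.

\begin{theorem}
For all positive integers $h$, $n$, and $m$, the expression $G_h(n,m;q)$ is the Hilbert series of a finite-dimensional graded complete intersection. In particular, it is a polynomial with nonnegative integer coefficients.
\end{theorem}

\begin{proof}
We use the following result \cite[Proposition 3.3]{GLY}. A polynomial ring whose variables have weights $b_1,\ldots,b_d$ contains a homogeneous regular sequence of degrees $a_1,\ldots,a_d$ if, for every $I$, at least $|I|$ of the $a_j$ lie in $\sum_{i\in I}\mathbb Nb_i$.

Put $M=hm$. As in Section~\ref{sec:pair}, the positive elements of a semigroup split into rays. So it is enough to prove that, for all $e\ge1$ and $c\ge0$,
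\[
\sum_{k=0}^{n-1}w(hk)\ge\sum_{k=0}^{n-1}w(k),\qquad\text{where}\quad w(y)=\bigl|(c+e+e\mathbb N)\cap(y,\,y+M]\bigr| .
\]
Let $b=M\bmod e$ and $E=\{y\ge c:\ (y-c)\bmod e\ge e-b\}$. Then $w=w_0+\mathbf 1_E$, where
\[
w_0(y)=\begin{cases}\max\bigl(0,\lfloor(y+M-c)/e\rfloor\bigr)&\text{if }y<c,\\ \lfloor M/e\rfloor&\text{if }y\ge c.\end{cases}
\]
The function $w_0$ is weakly increasing, so $w_0(hk)\ge w_0(k)$. Exactly $\nu_b(n-c)$ of the integers $k<n$ lie in $E$.

Since $\gcd(e,h)$ divides $b$, the number $hk$ satisfies the congruence condition in $E$ for exactly $b$ residues $k$ modulo $e$. Hence at least $\nu_b(n-\lceil c/h\rceil)$ of the integers $hk$ with $k<n$ lie in $E$. This is at least $\nu_b(n-c)$.
\end{proof}

One part of the question in \cite{Sun,DZ,Str} remains open. Membership in $\mathcal O(n,p)$ is decided by linear algebra. We have not described this set by local inequalities, as one can for ASMs and TSSCPPs, and we give no bijection between $\mathcal O(n,2)$ and either of those families. The reciprocity above suggests one approach. If $G_h(n,m;1)$ is the Ehrhart polynomial of a natural lattice polytope, as it is for $n=2$ and for $h=2$, then $A(n,h-1;1)$ counts the interior lattice points of the $n$th dilate of that polytope.

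\end{document}
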